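\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta,urlcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cat}{{}^\frown}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\COH}{\mathsf{COH}}
\newcommand{\BSig}{\mathsf{B}\Sigma^0_2}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pforcing}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Mod}{\mathcal{M}}
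\newcommand{\Sets}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}

\begin{document}

\title{Free sets, $\BSig$, and nested locks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	We construct a model of $\WKL$ in which the free set theorem holds for all exponents, while the infinite pigeonhole principle and the cohesiveness principle both fail. Hence the free set, thin set, and rainbow Ramsey theorems imply neither $\BSig$ nor $\COH$. This answers a question of Cholak, Giusto, Hirst, and Jockusch. We also show that the thin set theorem for $k$-colorings of pairs implies $\BSig$ exactly when $k \leq 3$, and that the free set theorem does not imply the weak pigeonhole principle for $\Sigma^0_2$ injections.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{free set} and \emph{thin set theorems} are weakenings of Ramsey's theorem that were brought into reverse mathematics by Friedman. A good deal is known about what their solutions can compute, and much less about how much induction they prove. In particular, it has been open whether they imply the infinite pigeonhole principle, as Ramsey's theorem for pairs does. We show here that they do not, for any exponent.

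We start with the statements involved. Background on second-order arithmetic, including the systems $\RCA$ and $\WKL$, can be found in Simpson~\cite{Simpson}. We write $\omega$ for the standard natural numbers, $\N$ for the numbers of the theory under discussion, and $[X]^n$ for the set of $n$-element subsets of $X$.

\begin{definition}
	Let $n \geq 1$, $f : [\N]^n \to \N$, and $H \subseteq \N$.
	\begin{enumerate}
		\item $H$ is \emph{free} for $f$ if $f(E) \notin H \smallsetminus E$ for every $E \in [H]^n$.
		\item $H$ is \emph{thin} for $f$ if some number is not a value of $f$ on $[H]^n$.
		\item $H$ is \emph{cohesive} for a sequence of sets $\seq{R_i : i \in \N}$ if, for each $i$, one of $H \cap R_i$ and $H \smallsetminus R_i$ is bounded.
	\end{enumerate}
\end{definition}

\begin{definition}
	Let $n,k,\ell \geq 1$.
	\begin{enumerate}
		\item $\FS^n$ says that every $f : [\N]^n \to \N$ has an infinite free set, and $\FS$ is $(\forall n)\,\FS^n$.
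		\item $\TS^n$ says that every $f : [\N]^n \to \N$ has an infinite thin set, and $\TS$ is $(\forall n)\,\TS^n$.
		\item $\RT^n_{k,\ell}$ says that every $f : [\N]^n \to k$ takes at most $\ell$ values on $[H]^n$ for some infinite $H$. For $k \geq 2$, $\TS^n_k$ is $\RT^n_{k,k-1}$.
		\item $\RRT^n_2$, the \emph{rainbow Ramsey theorem}, says that every $f : [\N]^n \to \N$ taking each value at most twice is injective on $[H]^n$ for some infinite $H$.
		\item $\COH$ says that every sequence of sets has an infinite cohesive set.
	\end{enumerate}
\end{definition}

\noindent As usual, $\BSig$ is the bounding scheme for $\Sigma^0_2$ formulas with set parameters. Hirst~\cite{Hirst} showed that it follows from Ramsey's theorem for pairs. He also showed that it is equivalent over $\RCA$ to the \emph{infinite pigeonhole principle}: for every $a$, every $h : \N \to a$ is constant on an infinite set. We only use $\BSig$ in this form. Wang~\cite{Wang} proved that $\FS^n$ implies $\RRT^n_2$. We record two further easy implications, the first of which is from \cite{CGHJ}.

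\begin{lemma}\label{L:easy}
	$\RCA$ proves $(\forall n)[\FS^n \to \TS^n]$ and $\TS^2_3 \to \BSig$.
\end{lemma}

\begin{proof}
	If $H$ is free for $f$ and $x \in H$, then $f$ omits the value $x$ on $H \smallsetminus \{x\}$. This gives the first claim. For the second, let $h : \N \to a$, and color each pair $x < y$ according to whether $h(x)$ is less than, equal to, or greater than $h(y)$. Let $H$ be infinite and omit a color. Since $H$ has a subset of size $a+1$, it does not omit the second color. So $h$ is monotone on $H$. By $\Sigma^0_1$ induction, $h$ attains a maximum and a minimum on $H$, and therefore it is eventually constant on $H$.
\end{proof}

This argument depends on there being very few colors. When there are infinitely many, we arrive at the following question, which goes back to the first systematic study of these principles, by Cholak, Giusto, Hirst, and Jockusch~\cite{CGHJ}.

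\begin{question}\label{Q:main}
	Does $\FS^2$ or $\TS^2$ imply $\BSig$ over $\RCA$?
\end{question}

There are related results on both sides. Miyata and Yokoyama~\cite{MY} recently derived bounding from the principles $(\forall k)\,\RT^n_{k,\ell}$, where $\ell$ is fixed and the number of colors is arbitrary. The closest negative result that we know of concerns the rainbow Ramsey theorem for pairs.

\begin{theorem}[Conidis and Slaman \cite{CS}; Slaman \cite{Slaman}; see also \cite{BCWWY}]\label{T:rainbow}
	Over $\RCA$, $\RRT^2_2$ does not imply $\BSig$. It does imply that there is no $\Sigma^0_2$ injection of $\N$ into a bounded set.
\end{theorem}

\noindent The separation here rests on the fact that sufficiently random sets compute rainbows~\cite{CM}. That method does not reach $\TS^2$, which implies the atomic model theorem~\cite{Patey} and so follows from no amount of randomness~\cite{Typical}.

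Our approach comes instead from the work of Dzhafarov and Patey~\cite{DP} on $\COH$ and stable Ramsey's theorem. They build an instance of one problem generically, using conditions that can \emph{lock} its future values. They then build a solution to the other problem from reservoirs that are \emph{names} in the forcing language for the instance, which lets them control the join of the two objects. We apply this idea over a nonstandard model, to a generic instance of the pigeonhole principle. What has to be controlled about the join is now $\Sigma^0_1$ induction. Our main result answers Question~\ref{Q:main} for all exponents at once.

\begin{theorem}\label{T:main}
	There is a model of $\WKL + \FS$ in which $\BSig$ and $\COH$ both fail.
\end{theorem}

\noindent This model also satisfies $\TS$ and each $\RRT^n_2$. The failure of $\COH$ is a separate matter from the failure of $\BSig$, because $\COH$ is $\Pi^1_1$-conservative over $\RCA$ \cite{CJS}.

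Two variations of the construction give further results. The first concerns finite colorings. Let $\ell_2 = 3$, and let $\ell_n = 2^{(2n-1)(4n-3)}$ for $n \geq 3$.

\begin{theorem}\label{T:finite}
	The theory $\WKL + \FS + \{\RT^n_{k,\ell_n} : n,k \in \omega,\ n,k \geq 2\}$ does not prove $\BSig$. Hence, for $k \geq 2$, $\TS^2_k$ implies $\BSig$ over $\RCA$ if and only if $k \leq 3$.
\end{theorem}

\noindent In particular, the quantifier over $k$ in the principles studied in \cite{MY} cannot in general be replaced by a scheme.

The second variation shows how badly $\BSig$ can fail. Call a structure $\Mod = (M,\Sets)$ a \emph{ground model} if it is countable, $M$ is nonstandard, and $\Mod$ is elementarily equivalent to $(\omega,\mathcal{P}(\omega))$ in the language of second-order arithmetic.

\begin{theorem}\label{T:coding}
	Let $(M,\Sets)$ be a ground model, and let $B$ be an arbitrary bounded subset of $M$. There is an $\X \supseteq \Sets$ such that $(M,\X)$ satisfies $\WKL + \FS$ and $B$ is $\Delta^0_2$-definable in $(M,\X)$.
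\end{theorem}

\noindent For example, let $a,b \in M$ with $a$ nonstandard. Since $M$ is countable, we can take $B$ to be the graph of an injection of $[0,b)$ into $[0,a)$. With $b = 2a$, this shows that $\WKL + \FS$ does not prove the $\Sigma^0_2$ weak pigeonhole principle studied in \cite{BCWWY}. Towsner~\cite{Towsner} showed that any subset of a countable model of $\RCA$ can be made $\Delta^0_2$ while preserving $\RCA$. In the presence of $\FS$, Theorem~\ref{T:rainbow} shows that the restriction to bounded sets cannot be dropped.

We prove Theorem~\ref{T:main} in Section~\ref{S:construction}, and Theorems~\ref{T:finite} and~\ref{T:coding} in Section~\ref{S:extensions}.

\section{Construction}\label{S:construction}

Our instance of the pigeonhole principle is an infinite walk on a tree of nonstandard finite height. A lock is a promise that the walk will stay above a given node from now on. By imposing $\omega$ many locks, one above another, we make the walk abandon each node forever.

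To preserve induction we use two devices from \cite{DP}: we force a maximal subset of a finite family of facts, and we use that a finite computation does not depend on which locks are in force. Here this means that the walk may climb high into the tree to make computations converge, and then come back down. A name for a free set must therefore work for every pattern in which locks are tried and released. The new ingredient is a Ramsey theorem for walks, Lemma~\ref{L:canonical}, which provides such names. It relies on the fact that, on a tree, locks are released in the reverse of the order in which they were imposed.

In Sections~\ref{S:walks} and~\ref{S:names} we work in the standard universe.

\subsection{Walks and locks}\label{S:walks}

Unless it is an instance of weak K\"onig's lemma, a \emph{tree} is a finite nonempty set $Q$ of strings closed under initial segments. Its root is $\emptyset$ and its order is $\preceq$.

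\begin{definition}
	Let $Q$ be a tree.
	\begin{enumerate}
		\item A \emph{path} of length $|\alpha| = l$ is a sequence $\alpha = \seq{\alpha(0),\ldots,\alpha(l)}$ of nodes in which consecutive terms are equal or one is the parent of the other. A \emph{move} is a path of length $1$, and a \emph{pause} is a move $\seq{q,q}$. If $\alpha$ ends where $\beta$ starts, $\alpha\beta$ is their concatenation, with the common node listed once.
		\item A \emph{type} is a triple $(p,r,q)$ of nodes with $r \preceq p$ and $r \preceq q$. It \emph{starts} at $p$ and \emph{ends} at $q$. A path has this type if it starts at $p$, ends at $q$, and its $\preceq$-least node is $r$.
		\item A \emph{walk} is a path starting at $\emptyset$. We write $W(Q)$ for the set of walks, $o$ for the walk of length $0$, and $v \sqsubseteq w$ if $w = v\alpha$ for some path $\alpha$. In this case, $\tp(v,w)$ is the type of $\alpha$.
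		\item An \emph{$m$-chain} is a sequence $\bar{v} = (v_1,\ldots,v_m)$ of walks with $o \sqsubset v_1 \sqsubset \cdots \sqsubset v_m$. Its \emph{type} is $(\tp(o,v_1),\tp(v_1,v_2),\ldots,\tp(v_{m-1},v_m))$.
	\end{enumerate}
\end{definition}

\noindent Every path has a least node, since it is connected. We multiply types by the rule
\[
	(p,r,q)(q,r',s) = (p,\min\{r,r'\},s),
\]
which makes sense because $r,r' \preceq q$. The type of $\alpha\beta$ is the product of the types of $\alpha$ and $\beta$, and the types $(q,q,q)$ act as identities.

\begin{definition}
	A \emph{morphism} from a tree $Q'$ to a tree $Q$ is a pair $(\theta,\pi)$ such that:
	\begin{itemize}
		\item $\pi : Q' \to Q$ preserves $\preceq$;
		\item $\theta : W(Q') \to W(Q)$ preserves the strict order $\sqsubset$;
		\item if $v \sqsubseteq w$ and $\tp(v,w) = (p,r,q)$, then $\tp(\theta v,\theta w) = (\pi p,\pi r,\pi q)$.
	\end{itemize}
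	If $Q' = Q$ and $\pi$ is the identity, we call the morphism, or just $\theta$, \emph{neutral}.
\end{definition}

\noindent Morphisms are closed under composition, and they satisfy $|\theta v| \geq |v|$. To define one from a given $\pi$, it is enough to choose a walk $\theta o$ ending at $\pi\emptyset$ and then proceed by recursion: for each walk $v$ and each move $\beta$ of type $(p,r,q)$ that can follow $v$, let $\theta(v\beta) = (\theta v)\alpha$ for some path $\alpha$ of positive length and type $(\pi p,\pi r,\pi q)$.

Two kinds of morphism will be used repeatedly.
\begin{itemize}
	\item \emph{Prefixing by $w \in W(Q)$.} Let $w'$ be $w$ followed by the shortest path back to the root, and let $\theta v = w'v$. This is neutral.
	\item \emph{Locking at $\sigma \in Q$.} Let $Q' = \{q : \sigma \cat q \in Q\}$ and $\pi q = \sigma \cat q$. Let $\theta v$ be the shortest walk to $\sigma$, followed by the image of $v$ under $\pi$.
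\end{itemize}

\begin{definition}
	A \emph{name} over $Q$ is a family $N = \seq{N[w] : w \in W(Q)}$ of sets of numbers such that $N[v] \subseteq N[w]$ whenever $v \sqsubseteq w$. It is \emph{single-valued} if each $N[w]$ is the graph of a partial function. For an infinite walk $G$, we let $N[G] = \bigcup_{w \sqsubset G} N[w]$.
\end{definition}

\noindent We identify finite sets and strings with their codes.

\subsection{Names for free sets}\label{S:names}

Fix a tree $Q$. Our Ramsey theorem for walks is an analogue of the Milliken--Taylor theorem \cite{Milliken75,Taylor}. Its proof follows the familiar method of building a coherent family of ultrafilters from minimal idempotents, as in \cite{FK,HS,Solecki}.

Suppose $\U$ and $\V$ are ultrafilters on the paths of types $\tau$ and $\tau'$, where $\tau$ ends at the start of $\tau'$. Their product is the ultrafilter on the paths of type $\tau\tau'$ given by
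\[
	A \in \U\V \iff \{\alpha : \{\beta : \alpha\beta \in A\} \in \V\} \in \U.
\]
This product is associative, and for every function $g$ into a compact Hausdorff space,
\begin{equation}\label{E:limits}
	\lim_{\alpha \to \U\V} g(\alpha) = \lim_{\alpha \to \U}\,\lim_{\beta \to \V} g(\alpha\beta).
\end{equation}
We identify each path with the principal ultrafilter it generates. We need one standard fact \cite[Chapters 1, 2, and 4]{HS}: for every nonempty semigroup $S$, the semigroup $\beta S$ of ultrafilters on $S$ has an idempotent $e$ such that $e(\beta S)e$ is a group with identity $e$.

\begin{lemma}\label{L:ultra}
	For each type $\tau$ there is an ultrafilter $\U_\tau$ on the paths of type $\tau$ and positive length, such that $\U_\tau\U_{\tau'} = \U_{\tau\tau'}$ whenever $\tau\tau'$ is defined.
\end{lemma}

\begin{proof}
	For $q \in Q$, let $S_q$ be the semigroup of paths of type $(q,q,q)$ and positive length. Choose an idempotent $e_q \in \beta S_q$ as in the fact above. If $q$ has parent $p$, then $g_q = e_p\seq{p,q}e_q\seq{q,p}e_p$ belongs to the group $e_p(\beta S_p)e_p$. Let $g_q^{-1}$ be its inverse there, and put
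	\[
		u_q = e_p\seq{p,q}e_q, \qquad d_q = e_q\seq{q,p}g_q^{-1}.
	\]
	Since $g_q^{-1} = e_pg_q^{-1} = g_q^{-1}e_p$, we have
	\[
		e_pu_q = u_q = u_qe_q, \qquad e_qd_q = d_q = d_qe_p, \qquad u_qd_q = g_qg_q^{-1} = e_p.
	\]

	For $r \preceq q$, list the nodes from $r$ to $q$ as $r = q_0 \prec \cdots \prec q_j = q$, and let
	\[
		U(r,q) = e_ru_{q_1} \cdots u_{q_j}, \qquad D(q,r) = d_{q_j} \cdots d_{q_1}e_r.
	\]
	Thus $U(r,r) = D(r,r) = e_r$. For $r \preceq r' \preceq q$, the identities above give
	\begin{gather*}
		U(r,r')U(r',q) = U(r,q), \qquad D(q,r')D(r',r) = D(q,r),\\
		U(r,q)D(q,r) = e_r.
	\end{gather*}
	Define $\U_{(p,r,q)} = D(p,r)U(r,q)$. If $r,r' \preceq q$, then $U(r,q)D(q,r')$ equals $U(r,r')$ when $r \preceq r'$, and equals $D(r,r')$ when $r' \preceq r$. Hence
	\[
		\U_{(p,r,q)}\U_{(q,r',s)} = D(p,r)U(r,q)D(q,r')U(r',s)
	\]
	is $D(p,r)U(r,s)$ in the first case and $D(p,r')U(r',s)$ in the second, as required.
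\end{proof}

\begin{lemma}\label{L:canonical}
	Let $m \geq 1$, and let $c$ be a coloring of the $m$-chains with finitely many colors. There is a neutral $\theta$ such that $c(\theta v_1,\ldots,\theta v_m)$ depends only on the type of the chain $(v_1,\ldots,v_m)$.
\end{lemma}

\begin{proof}
	Say that a sequence of types \emph{follows} a walk $w$ if its first term starts where $w$ ends, and each later term starts where the preceding one ends. We regard $o$ as the last walk of the $0$-chain. Let $\bar{w}$ be a $j$-chain with $j \leq m$ and last walk $w_j$. For each sequence of $m-j$ types following $w_j$ we define a color, by downward recursion on $j$. If $j = m$, let $C(\bar{w};\,) = c(\bar{w})$. If $j < m$, let
	\[
		C(\bar{w};\rho,\bar{\tau}) = \lim_{\alpha \to \U_\rho} C(\bar{w},w_j\alpha;\bar{\tau}).
	\]

	We define $\theta v$ by recursion on $v$, starting with $\theta o = o$. We maintain that
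	\begin{equation}\label{E:invariant}
		\lim_{\alpha \to \U_\rho} C(\theta\bar{v},(\theta v)\alpha;\bar{\tau}) = C(\theta\bar{v};\tp(v_j,v)\rho,\bar{\tau})
	\end{equation}
	for every $j < m$, every $j$-chain $\bar{v}$ whose last walk $v_j$ satisfies $v_j \sqsubseteq v$, and every sequence $(\rho,\bar{\tau})$ of $m-j$ types following $v$. When $v_j = v$, this is just the definition of $C$. In particular, it holds for $v = o$.

	Suppose \eqref{E:invariant} holds for $v$, and let $v'$ extend $v$ by a move of type $\varepsilon$. Note that $\tp(v_j,v') = \tp(v_j,v)\varepsilon$. For $\bar{v}$ as above, consider the following equations in $\alpha$:
	\begin{align}
		C(\theta\bar{v},(\theta v)\alpha;\bar{\tau}) &= C(\theta\bar{v};\tp(v_j,v'),\bar{\tau}),\label{E:stop}\\
		\lim_{\beta \to \U_\rho} C(\theta\bar{v},(\theta v)\alpha\beta;\bar{\tau}) &= C(\theta\bar{v};\tp(v_j,v')\rho,\bar{\tau}).\label{E:continue}
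	\end{align}
	Here $\bar{\tau}$ has length $m-j-1$. In \eqref{E:stop} it follows $v'$, and in \eqref{E:continue} the sequence $(\rho,\bar{\tau})$ follows $v'$. In each equation, the right side is the $\U_\varepsilon$-limit of the left side. For \eqref{E:stop}, this is \eqref{E:invariant} with $\varepsilon$ in place of $\rho$. For \eqref{E:continue}, it is \eqref{E:invariant} with $\varepsilon\rho$ in place of $\rho$, combined with Lemma~\ref{L:ultra} and \eqref{E:limits}.

	As there are finitely many colors, each equation holds for $\U_\varepsilon$-almost all $\alpha$. There are finitely many equations, so some $\alpha$ of type $\varepsilon$ and positive length satisfies them all. Let $\theta v' = (\theta v)\alpha$. Then \eqref{E:continue} gives \eqref{E:invariant} for $v'$, and the recursion continues.

	Finally, let $(v_1,\ldots,v_m)$ be a chain of type $(\tau_1,\ldots,\tau_m)$. For each $j < m$, equation \eqref{E:stop} with $v' = v_{j+1}$ says that
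	\[
		C(\theta v_1,\ldots,\theta v_{j+1};\tau_{j+2},\ldots,\tau_m) = C(\theta v_1,\ldots,\theta v_j;\tau_{j+1},\ldots,\tau_m).
	\]
	Therefore $c(\theta v_1,\ldots,\theta v_m) = C(\,;\tau_1,\ldots,\tau_m)$.
\end{proof}

We can now produce names for free sets. The next lemma says that along any infinite walk, the numbers $|\theta v|$ with $v \neq o$ form a free set for the coloring named by $F$.

\begin{lemma}\label{L:free}
	Let $n \geq 1$, and let $F$ be a single-valued name over $Q$. There is a neutral $\theta$ for which no chain $(v_0,\ldots,v_n,v)$ and no $i \leq n$ satisfy
	\[
		F[\theta v](\{|\theta v_l| : l \leq n,\ l \neq i\}) = |\theta v_i|.
	\]
\end{lemma}

\begin{proof}
	Color each $(n+2)$-chain $(w_0,\ldots,w_n,w)$ by the set of $i \leq n$ such that $F[w](\{|w_l| : l \neq i\}) = |w_i|$, and take $\theta$ from Lemma~\ref{L:canonical}. Suppose the displayed equation holds for $(v_0,\ldots,v_n,v)$ and $i$. Let $v_i^+$ be $v_i$ followed by a pause. For each walk $w = v_i\alpha$ properly extending $v_i$, let $w^+ = v_i^+\alpha$. The chains
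	\begin{gather*}
		(v_0,\ldots,v_{i-1},v_i,v_{i+1}^+,\ldots,v_n^+,v^+),\\
		(v_0,\ldots,v_{i-1},v_i^+,v_{i+1}^+,\ldots,v_n^+,v^+)
	\end{gather*}
	both have the type of the original chain, so $i$ belongs to the colors of their images under $\theta$. Hence $F[\theta v^+]$ maps the set $\{|\theta v_l| : l < i\} \cup \{|\theta v_l^+| : i < l \leq n\}$ both to $|\theta v_i|$ and to $|\theta v_i^+|$. These two numbers are different, which contradicts that $F$ is single-valued.
\end{proof}

The same ultrafilters give names for solutions to weak K\"onig's lemma.

\begin{lemma}\label{L:path}
	Let $N$ be a name over $Q$. Assume that for every walk $w$ and every $l$, some binary string of length $l$ has no initial segment in $N[w]$. Then there are a neutral $\theta$ and an order-preserving map $\xi : W(Q) \to 2^{<\omega}$ such that, for every $v$, the string $\xi(v)$ has length $|v|$ and has no initial segment in $N[\theta v]$.
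\end{lemma}

\begin{proof}
	Let $K(w)$ be the set of $X \in 2^\omega$ with no initial segment in $N[w]$. These sets are closed and nonempty, and they shrink as $w$ grows. Choose $X(w) \in K(w)$ for each $w$. If $w$ ends at $q$, let
	\[
		P(w) = \lim_{\alpha \to \U_{(q,\emptyset,\emptyset)}} X(w\alpha),
	\]
	so that $P(w) \in K(w)$. For every type $\varepsilon = (q,r,q')$ we have $\varepsilon\,(q',\emptyset,\emptyset) = (q,\emptyset,\emptyset)$. So $\lim_{\alpha \to \U_\varepsilon} P(w\alpha) = P(w)$, by Lemma~\ref{L:ultra} and \eqref{E:limits}.

	Let $\theta o = o$. If $v'$ extends $v$ by a move of type $\varepsilon$, choose $\alpha$ of type $\varepsilon$ and positive length with $P((\theta v)\alpha) \res |v| = P(\theta v) \res |v|$, and let $\theta v' = (\theta v)\alpha$. Then $\xi(v) = P(\theta v) \res |v|$ is as required.
\end{proof}

\subsection{Generic walks}\label{S:generic}

Fix a ground model $\Mod = (M,\Sets)$. The statements of Lemmas~\ref{L:canonical}, \ref{L:free}, and~\ref{L:path}, quantified over all trees $Q$, do not mention ultrafilters. They are true sentences of second-order arithmetic, so they hold in $\Mod$. From now on, trees, walks, chains, morphisms, and names are those of $\Mod$. In particular, trees and walks are $M$-finite, and morphisms and names belong to $\Sets$.

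\begin{definition}
	A \emph{tower} of height $t \in \omega$ consists of trees $Q_0,\ldots,Q_t$ and, for each $s < t$, a morphism $(\theta_s,\pi_s)$ from $Q_{s+1}$ to $Q_s$. A \emph{tower forcing} is a nonempty set $\Pforcing$ of towers, ordered by end extension, that is closed under appending a neutral morphism.
\end{definition}

\noindent For $s \leq t$, we write $(\theta_{s,t},\pi_{s,t})$ for the composite morphism from $Q_t$ to $Q_s$. Since $\Mod$ is countable, we will only ever need to meet countably many dense sets, and \emph{sufficiently generic} refers to these.

A sufficiently generic filter on a tower forcing determines $Q_s$, $\theta_s$, and $\pi_s$ for all $s \in \omega$. For fixed $s$, the walks $\theta_{s,t}o$ increase with $t$, and we let
\[
	G_s = \bigcup_{t \geq s} \theta_{s,t}o.
\]
For each $a \in M$, any tower can be extended by prefixing by $a$ many pauses. By genericity, such a step occurs at arbitrarily large heights. So the lengths of the walks $\theta_{s,t}o$ are unbounded in $M$, and $G_s$ is a function $M \to Q_s$ whose bounded initial segments are walks of $\Mod$. For $s \leq t$ we have $G_s = \bigcup_{v \sqsubset G_t} \theta_{s,t}v$. By the definition of a morphism, it follows that
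\begin{equation}\label{E:lock}
	G_s(y) \succeq \pi_{s,t}\emptyset \quad \text{for all } y \geq |\theta_{s,t}o|.
\end{equation}
If $N$ is a name over $Q_s$, then $v \mapsto N[\theta_{s,t}v]$ is a name over $Q_t$, and its value at $G_t$ is $N[G_s]$. In a density argument, we may therefore assume that a given name is over the last tree of the given tower.

Let $\X_s$ be the collection of subsets of $M$ that are $\Delta^0_1$-definable in $(M,\Sets \cup \{G_s\})$, and let $\X = \bigcup_{s \in \omega} \X_s$. We call $(M,\X)$ the \emph{generic extension}.

\begin{lemma}\label{L:model}
	For every tower forcing and every sufficiently generic filter on it, the generic extension satisfies $\WKL + \FS$.
\end{lemma}

\begin{proof}
	We begin with $\RCA$. A $\Sigma^0_1$ statement about $G_s$, with parameters from $\Mod$, holds just in case it is witnessed by an initial segment of $G_s$. So every set that is $\Sigma^0_1$-definable in $(M,\Sets \cup \{G_s\})$ has the form $N[G_s]$ for a name $N$.

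	Consider a tower of height $t$, a name $N$ over $Q_t$, and an $a \in M$. In $\Mod$, choose a walk $w$ for which $N[w] \cap [0,a)$ has the largest possible size, and extend the tower by prefixing by $w$. This step is neutral, however high in the tree $w$ goes. The extension forces that $w \sqsubset G_t$, and so by maximality that $N[G_t] \cap [0,a) = N[w] \cap [0,a)$. By genericity, the intersection of any $\Sigma^0_1$-definable set with any interval $[0,a)$ is $M$-finite. Hence $(M,\Sets \cup \{G_s\})$ satisfies $\Sigma^0_1$ induction, and its $\Delta^0_1$-definable sets form a model of $\RCA$ \cite[Lemma IX.1.8]{Simpson}. Since $G_s$ is computable from $G_{s+1}$ and $\theta_s$, we have $\X_s \subseteq \X_{s+1}$. So the union $(M,\X)$ also satisfies $\RCA$.

	Next, let $n \geq 1$ be in $M$, and let $f : [M]^n \to M$ be in $\X$. The graph of $f$ has a name, which we can make single-valued: for each walk and each argument, keep only the least value given by the shortest initial segment of the walk that gives any value. By genericity, there are a $t$ and a single-valued name $F$ over $Q_t$ such that $f = F[G_t]$ and $\theta_t$ satisfies Lemma~\ref{L:free} for $n$ and $F$. Let
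	\[
		H = \{|\theta_t v| : o \sqsubset v \sqsubset G_{t+1}\}.
	\]
	This is the range of an increasing function in $\X$, so it is an infinite set in $\X$. Suppose it is not free for $f$. Then there are a chain $(v_0,\ldots,v_n)$ of initial segments of $G_{t+1}$ and an $i \leq n$ such that $f(\{|\theta_tv_l| : l \neq i\}) = |\theta_tv_i|$. This value of $f$ already appears in $F[\theta_tv]$ for some $v$ with $v_n \sqsubset v \sqsubset G_{t+1}$, contrary to the choice of $\theta_t$.

	Finally, let $T \in \X$ be an infinite binary tree. Given a name $N$ over the last tree of a tower, we can extend the tower in one of two ways. If the hypothesis of Lemma~\ref{L:path} fails for some $w$ and $l$, we prefix by $w$. Otherwise, we append the $\theta$ given by that lemma. By genericity, one of these steps is taken at some height $t$, for a name $N$ such that $N[G_t]$ is the complement of $T$. It cannot be the first, since $T$ has a string of every length. So let $\xi \in \Sets$ be as in Lemma~\ref{L:path}, and let $X = \bigcup_{v \sqsubset G_{t+1}} \xi(v)$, which belongs to $\X$. If an initial segment $\sigma$ of $X$ were not in $T$, it would be in $N[\theta_tv]$ for some $v \sqsubset G_{t+1}$ with $|v| \geq |\sigma|$. This is impossible because $\sigma \preceq \xi(v)$. Thus $X$ is a path through $T$.
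\end{proof}

\subsection{Putting it all together}

The proof of Lemma~\ref{L:model} used only neutral steps, so we are free to choose the locks. We use them to defeat $\BSig$ and $\COH$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
	Fix a nonstandard $d \in M$. Let $\Pforcing$ consist of the towers with $Q_0 = 2^{\leq d}$ in which each morphism is neutral or is a lock at a string of standard length. In such a tower, $\pi_{0,t}q = \sigma_t \cat q$ for a string $\sigma_t$ of standard length, and $Q_t = 2^{\leq d - |\sigma_t|}$. Take a sufficiently generic filter on $\Pforcing$. By Lemma~\ref{L:model}, the generic extension satisfies $\WKL + \FS$.

	Given $p \in Q_0$ and a tower of height $t$, choose $i < 2$ with $\sigma_t \cat i \npreceq p$, and lock at $\seq{i}$. By \eqref{E:lock}, this forces that $G_0(y) \neq p$ for all large $y$. So $G_0 : M \to Q_0$ takes each value only boundedly often, and $\BSig$ fails.

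	For each $M$-finite $A \subseteq Q_0$, let $R_A = \{x : G_0(x) \in A\}$. These sets, indexed by the codes of the sets $A$ and padded with empty sets, form a sequence in $\X$. We show that it has no infinite cohesive set in $\X$. Fix a tower of height $t$ and a name $N$ over $Q_t$. It is enough to find an extension forcing that $N[G_t]$ is bounded or is not cohesive.

	Write $\psi = \theta_{0,t}$, and color each $2$-chain of $Q_t$ by the following subset of $Q_0$:
	\[
		c(w_1,w_2) = \{(\psi w_2)(x) : x \in N[w_2] \text{ and } |\psi w_1| \leq x \leq |\psi w_2|\}.
	\]
	Extend the tower by the neutral $\theta = \theta_t$ that Lemma~\ref{L:canonical} gives for $c$. For $q \in Q_t$, call a chain $(v_1,v_2)$ a \emph{$q$-pair} if $\tp(v_1,v_2) = (q,q,q)$. All $q$-pairs have the same type, so $c(\theta v_1,\theta v_2)$ has the same value $L(q)$ for all of them. The function $L$ belongs to $\Mod$ and has two properties.
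	\begin{enumerate}
		\item[(a)] Every element of $L(q)$ extends $\sigma_t \cat q$. Indeed, for a $q$-pair $(v_1,v_2)$, this is the least node of the path from $\psi\theta v_1$ to $\psi\theta v_2$.
		\item[(b)] If $q \preceq q'$, then $L(q') \subseteq L(q)$. Indeed, there are a $q$-pair $(v_1,v_2)$ and a $q'$-pair $(v_1',v_2')$ with $v_1 \sqsubseteq v_1' \sqsubset v_2' \sqsubseteq v_2$, and then $c(\theta v_1',\theta v_2') \subseteq c(\theta v_1,\theta v_2)$.
	\end{enumerate}

	Suppose first that $L(q) = \emptyset$ for some $q$ of standard length. By (b), we may assume that $q$ is not the root. Extend the tower once more, by locking at $q$. Then $v_1 = \theta_{t+1}o$ is an initial segment of $G_{t+1}$ of positive length that ends at $q$, and $G_{t+1}$ stays above $q$ afterwards. We claim that $N[G_t]$ has no element $x \geq |\psi\theta v_1|$. Given such an $x$, choose $v$ with $v_1 \sqsubset v \sqsubset G_{t+1}$, $|v| \geq x$, and $x \in N[\theta v]$. Let $v_2$ be $v$ followed by the shortest path back to $q$. Then $(v_1,v_2)$ is a $q$-pair, and $x$ witnesses that $c(\theta v_1,\theta v_2)$ is nonempty. This contradicts $L(q) = \emptyset$.

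	Now suppose that $L(q) \neq \emptyset$ for all $q$ of standard length. By overspill, there is a nonstandard $j \leq d - |\sigma_t|$ such that $L(q) \neq \emptyset$ for all $q$ of length $j$. Let $A$ be the set of nodes of $Q_0$ that extend $\sigma_t \cat q$ for some $q$ of length $j$ with last bit $0$. By (a) and (b), for every $q$ of standard length, $L(q)$ meets both $A$ and $Q_0 \smallsetminus A$.

	We claim that $N[G_t]$ has unbounded intersection with both $R_A$ and its complement. Let $a \geq 1$ be in $M$. By genericity, there is a $u > t$ such that $v_1 = \theta_{t+1,u}o$ has length at least $a$, and $\theta_u$ prefixes by a positive number of pauses. Let $v_2 = \theta_{t+1,u+1}o$. Then $(v_1,v_2)$ is a $q$-pair for $q = \pi_{t+1,u}\emptyset$, which has standard length. So $c(\theta v_1,\theta v_2) = L(q)$ meets both $A$ and $Q_0 \smallsetminus A$. Since $\theta v_2 \sqsubset G_t$ and $\psi\theta v_2 \sqsubset G_0$, there are $x,x' \geq a$ in $N[G_t]$ with $G_0(x) \in A$ and $G_0(x') \notin A$. This proves the claim, so $N[G_t]$ is not cohesive.
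\end{proof}

\section{Extensions to finite colorings and bounded sets}\label{S:extensions}

Lemma~\ref{L:canonical} bounds the number of colors on a solution by the number of types of chains, and for our trees this number is nonstandard. To prove Theorem~\ref{T:finite}, we reduce it to a standard number by passing to a subtree. We first isolate the information on which a color depends. Like the lemmas of Section~\ref{S:names}, the following is true in the standard universe and hence in $\Mod$.

\begin{lemma}\label{L:colors}
	Let $n,k \geq 2$, and let $F$ be a single-valued name over $Q$. There are a neutral $\theta$ and a function $\gamma : Q^{2n-1} \to k$ with the following property. Suppose $(v_1,\ldots,v_n)$ is a chain with $\tp(v_i,v_{i+1}) = (q_i,r_i,q_{i+1})$ for $1 \leq i < n$, and $v \sqsupseteq v_n$. If $F[\theta v](\{|\theta v_1|,\ldots,|\theta v_n|\})$ is defined and less than $k$, then it equals $\gamma(q_1,r_1,q_2,\ldots,r_{n-1},q_n)$.
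\end{lemma}

\begin{proof}
	Color each chain $(w_1,\ldots,w_n,w)$ by $F[w](\{|w_1|,\ldots,|w_n|\})$ if this is defined and less than $k$, and by $0$ otherwise. Take $\theta$ from Lemma~\ref{L:canonical}. In the situation described, extending $v$ does not change the value of $F$. So we may assume that $v$ properly extends $v_n$ and ends at the root. Then $\tp(o,v_1) = (\emptyset,\emptyset,q_1)$ and $\tp(v_n,v) = (q_n,\emptyset,\emptyset)$, so the tuple $(q_1,r_1,\ldots,q_n)$ determines the type of $(v_1,\ldots,v_n,v)$. Let $\gamma$ map the tuple to the color associated with this type, and map the tuples that do not arise in this way to $0$.
\end{proof}

A map $e : 2^{\leq h} \to 2^{\leq d}$ is a \emph{strong embedding} if $|e(\sigma)|$ depends only on $|\sigma|$, and $e(\sigma) \cat i \preceq e(\sigma \cat i)$ whenever $|\sigma| < h$ and $i < 2$. We use the finite form of Milliken's tree theorem.

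\begin{theorem}[Milliken \cite{Milliken79}]\label{T:Milliken}
	Let $h \leq m$ and $K \geq 1$. For all sufficiently large $d$ and every $K$-coloring of the strong embeddings $2^{\leq h} \to 2^{\leq d}$, there is a strong embedding $e : 2^{\leq m} \to 2^{\leq d}$ such that $e \circ e'$ has the same color for all strong embeddings $e' : 2^{\leq h} \to 2^{\leq m}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
	Let $\Pforcing$ consist of the towers in which each tree is $2^{\leq d}$ for some nonstandard $d$, and each $\pi_s$ maps incomparable nodes to incomparable nodes. Take a sufficiently generic filter on $\Pforcing$. By Lemma~\ref{L:model}, the generic extension satisfies $\WKL + \FS$. Given $p \in Q_0$ and a tower of height $t$, there is an $i < 2$ with $\pi_{0,t}\seq{i} \npreceq p$, and we can lock at $\seq{i}$. So $\BSig$ fails, as before.

	Fix standard $n,k \geq 2$, a tower of height $t$ with $Q_t = 2^{\leq d}$, and a single-valued name $F$ over $Q_t$. We find an extension forcing that if $F[G_t]$ is a function $[M]^n \to k$, then it takes at most $\ell_n$ values on some infinite set in $\X$.

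	Let $\theta$ and $\gamma$ be given by Lemma~\ref{L:colors}. Let $h = 2$ if $n = 2$, and $h = 4n-4$ otherwise. Color each strong embedding $e'' : 2^{\leq h} \to Q_t$ by the function $\bar{\sigma} \mapsto \gamma(e''(\bar{\sigma}))$ on $(2^{\leq h})^{2n-1}$, where $e''$ is applied to each coordinate. The number of colors is standard and $d$ is not. So by Theorem~\ref{T:Milliken} in $\Mod$ and overspill, there are a nonstandard $b$, a strong embedding $e : 2^{\leq 2b+2} \to Q_t$, and a function $\gamma_0$ such that
	\begin{equation}\label{E:shape}
		\gamma(e(e'(\bar{\sigma}))) = \gamma_0(\bar{\sigma})
	\end{equation}
	for all strong embeddings $e' : 2^{\leq h} \to 2^{\leq 2b+2}$ and all $\bar{\sigma} \in (2^{\leq h})^{2n-1}$.

	For $q \in 2^{\leq b}$, let $\widehat{q}$ be obtained by inserting a $0$ before each bit of $q$. Let $q^*$ be $\widehat{q}$ extended by zeros to length $2b+2$. We define a morphism $(\psi,\pi)$ from $2^{\leq b}$ to $Q_t$, with $\pi q = e(\widehat{q})$. Let $\psi o$ be the shortest walk to $\pi\emptyset$. If $v'$ extends $v$ by a move from $p$ to $q$, obtain $\psi v'$ from $\psi v$ by following shortest paths from $\pi p$ to $\pi q$, then up to $e(q^*)$, and then back down to $\pi q$. Let $\mu v'$ be the initial segment of $\psi v'$ that ends at this visit to $e(q^*)$. For $o \sqsubset v \sqsubset w$, we have $\mu v \sqsubset \mu w$ and
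	\[
		\tp(v,w) = (p,r,q) \implies \tp(\mu v,\mu w) = (e(p^*),e(\widehat{r}),e(q^*)).
	\]

	Extend the tower by $Q_{t+1} = 2^{\leq b}$ and $(\theta \circ \psi,\pi)$. The result is in $\Pforcing$. The set
	\[
		H = \{|\theta\mu v| : o \sqsubset v \sqsubset G_{t+1}\}
	\]
	is infinite and belongs to $\X$. If $F[G_t]$ is a function $[M]^n \to k$, then by Lemma~\ref{L:colors}, each of its values on $[H]^n$ has the form $\gamma(e(\bar{z}))$, where
	\[
		\bar{z} = (q_1^*,\widehat{r}_1,q_2^*,\ldots,\widehat{r}_{n-1},q_n^*) \quad \text{and} \quad r_i \preceq q_i,q_{i+1} \text{ for } 1 \leq i < n.
	\]
	It remains to count these values.

	Suppose $n \geq 3$. The closure $Z$ of $\bar{z}$ under longest common initial segments has at most $4n-3 = h+1$ elements. Choose $h+1$ levels of $2^{\leq 2b+2}$ that include their lengths. Then $Z$ lies in the range of a strong embedding $e'$ of $2^{\leq h}$ with these levels. Indeed, all members of $Z$ agree up to the first level, which determines $e'(\emptyset)$. Given $e'(\sigma)$, the members of $Z$ extending $e'(\sigma) \cat i$ agree up to the next level. This determines $e'(\sigma \cat i)$ if there are any such members, and otherwise we take any extension of $e'(\sigma) \cat i$ to that level. By \eqref{E:shape}, $\gamma(e(\bar{z}))$ is a value of $\gamma_0$, whose domain has at most $2^{(h+1)(2n-1)} = \ell_n$ elements.

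	Suppose $n = 2$, so that $\bar{z} = (q_1^*,\widehat{r}_1,q_2^*)$. Both $q_1^*$ and $q_2^*$ properly extend $\widehat{r}_1 \cat 0$. If they differ, let $z$ be their longest common initial segment. If they are equal, let $z$ be the result of deleting their last bit, which is $0$. In both cases, there is a strong embedding $e'$ of $2^{\leq 2}$ with $e'(\emptyset) = \widehat{r}_1$ and $e'(0) = z$ that maps one of
	\[
		(00,\emptyset,01), \qquad (01,\emptyset,00), \qquad (00,\emptyset,00)
	\]
	to $\bar{z}$. By \eqref{E:shape}, there are at most three values.

	Thus the generic extension satisfies $\RT^n_{k,\ell_n}$ for all standard $n,k \geq 2$. In particular, it satisfies $\TS^2_k$ for all standard $k \geq 4$. On the other hand, $\TS^2_2$ implies $\TS^2_3$ by merging two colors, and $\TS^2_3$ implies $\BSig$ by Lemma~\ref{L:easy}.
\end{proof}

For the last theorem, we let the locks record facts about the given set.

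\begin{proof}[Proof of Theorem~\ref{T:coding}]
	Fix $b \geq 1$ in $M$ with $B \subseteq [0,b)$, and a nonstandard $d \in M$. Let $Q_0$ be the tree of strings of length at most $d$ over the alphabet $[0,b) \times 2$. Identify $B$ with its characteristic function, and call a letter $(x,i)$ \emph{correct} if $i = B(x)$. Let $\Pforcing$ consist of the towers starting with $Q_0$ in which each morphism is neutral or is a lock at a single correct letter. Take a sufficiently generic filter on $\Pforcing$. By Lemma~\ref{L:model}, the generic extension $(M,\X)$ satisfies $\WKL + \FS$.

	Define $g \in \X$ as follows. If the string $G_0(y)$ contains a letter with first coordinate $x$, let $g(x,y)$ be the second coordinate of the first such letter. Otherwise, let $g(x,y) = 0$. Fix $x < b$. A tower contains only a standard number of locks, so it can be extended by locking at $(x,B(x))$. By genericity, there is therefore a $t$ such that $\pi_{0,t}\emptyset$ contains this letter. All letters of $\pi_{0,t}\emptyset$ are correct, so \eqref{E:lock} gives $g(x,y) = B(x)$ for all large $y$. For $x \geq b$, we have $g(x,y) = 0$ for all $y$. Hence $B(x) = \lim_y g(x,y)$ for every $x \in M$, and $B$ is $\Delta^0_2$-definable.
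\end{proof}

The first-order parts of our models satisfy true arithmetic, so the failure of bounding in them requires a set parameter. Also, the instance of $\COH$ in the proof of Theorem~\ref{T:main} has only $M$-finitely many nonempty terms, and $\BSig$ would solve it. Our arguments therefore do not address the following.

\begin{question}
	Does $\RCA + \FS$ prove bounding for $\Sigma_2$ formulas without set parameters? Does $\RCA + \BSig + \FS$ prove $\COH$?
\end{question}

\end{document}
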